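\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=3cm,bottom=3cm,left=3.15cm,right=3.15cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\diff}{\mathrm{diff}}

\title[Products with simply connected factors]
{Complex Structures on Products with Simply Connected Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a single closed simply connected $26$-manifold $P$ such that $S^{2n}\times P$ admits a complex structure for every $n$. The same $P$ works for the double of any compact complex domain, of any dimension, into which a holomorphic vector field points along the boundary.

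For all $m$ and $k$, we also construct a closed $k$-connected manifold whose product with every closed stably parallelizable $m$-manifold admits a complex structure. The proofs use a holomorphic flow with an attracting real hypersurface, obtained from an Inoue surface, and a holomorphic surgery that removes the fundamental group of that surface.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Borel and Serre \cite{BS}, the sphere $S^{2n}$ is almost complex only for $n=1,3$. The obstruction can be removed by taking a product, since a closed stably parallelizable manifold of even dimension and zero Euler characteristic is almost complex \cite{Su}. Yau's Problem~52 \cite{Yau} predicts that all these manifolds are complex in dimension at least six. The simply connected cases known classically belong to special families: products of two odd spheres \cite{CE}, products formed from links of singularities \cite{BV,BG,Mo}, and moment-angle manifolds \cite{BM}. Taubes \cite{Ta} realized every finitely presented group by a compact complex threefold, but his theorem does not prescribe the underlying manifold.

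Recent work concerns even spheres of small dimension. Complex structures have been constructed on $S^6$ \cite{AC,En} and, following a question of Calabi \cite{Ca}, on $S^2\times S^4$ \cite{GFL,LLZ} and $\T^2\times S^4$ \cite{GTY1}. From the last of these, Gao, Tang and Yan \cite{GTY2} obtained complex structures on the product of $S^4$ with any fibre product of an even number of unit circle bundles of holomorphic line bundles. Their construction depends on a particular torus fibration of $S^4$.

Here we treat even spheres of all dimensions with one simply connected factor, and then arbitrary stably parallelizable manifolds. For a compact manifold $\Omega$ with boundary, let $\cD\Omega=\partial(\Omega\times[0,1])$ be its double.

\begin{theorem}[Main theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] There is a closed simply connected manifold $P$ of dimension $26$ with the following property. Let $\Omega$ be a compact domain with smooth boundary in a complex manifold of any dimension. Suppose that a holomorphic vector field defined near $\Omega$ points strictly inward along $\partial\Omega$. Then $\cD\Omega\times P$ admits a complex structure.
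\item[(ii)] For all $m,k\ge1$ there is a closed $k$-connected manifold $P_{m,k}$ such that $M\times P_{m,k}$ admits a complex structure for every closed stably parallelizable $m$-manifold $M$.
\end{enumerate}
\end{theorem}

Both $P$ and $P_{m,k}$ have an odd sphere of dimension at least three as a factor. The top power of every degree-two class on these products therefore vanishes, and none of them is K\"ahler or symplectic.

The point of (i) is that $P$ does not depend on the dimension of $\Omega$. The ball and its bundle version give the first application.

\begin{corollary}[Even spheres and sphere bundles]\label{cor:spheres}
The manifold $S^{2n}\times P$ admits a complex structure for every $n\ge1$. More generally, so does $S(\mathcal E\oplus\R)\times P$ for every holomorphic vector bundle $\mathcal E$ of positive rank over a compact complex manifold.
\end{corollary}

If the factor is allowed a fundamental group, four dimensions suffice. This elementary observation is the starting point of the paper.

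\begin{proposition}[Inoue surfaces]\label{prop:inoue}
There is an Inoue surface $S$, with the integral cohomology ring of $S^1\times S^3$, such that $S^{2n}\times S$ admits a complex structure for every $n\geq 1$.
\end{proposition}

The doubles in (i) need not be stably parallelizable. We write $\overline Y$ for $Y$ with the opposite orientation.

\begin{corollary}[Connected sums]\label{cor:sums}
If $Y$ is a flag manifold or a smooth projective toric variety of positive dimension, then $(Y\#\overline Y)\times P$ admits a complex structure.
\end{corollary}

Part (ii) assumes no complex geometry on $M$. In particular, a simply connected stably parallelizable manifold is a direct factor of a simply connected compact complex manifold.

\begin{corollary}[Hypersurfaces and homotopy spheres]\label{cor:hyper}
Let $M$ be a closed embedded hypersurface of $S^{m+1}$, for instance an isoparametric hypersurface, or let $M$ be a homotopy $m$-sphere. Then $M\times P_{m,k}$ admits a complex structure for every $k\geq 1$.
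\end{corollary}

These results do not settle Yau's problem, nor Calabi's question on $S^4\times\Sigma_g$ for $g\ge2$. We have not been able to take $P$ to be a product of spheres, and we do not decide whether $S^{2n}\times S^p\times S^q$ is complex for general $n$ and odd $p,q$.

We describe the method. The boundary of a domain that traps a holomorphic flow becomes complex after multiplication by an odd sphere. This is the principle behind the constructions of Calabi--Eckmann, Morimoto \cite{Mo} and Loeb--Nicolau \cite{LN}. To obtain an even sphere as a factor, we use an attractor of odd real codimension. The lattices of Inoue \cite{In} and Oeljeklaus--Toma \cite{OT} supply such attractors, at the cost of a large fundamental group. We remove this group by a holomorphic form of the surgery of Cappell and Shaneson \cite{CS}. The surgery is performed as a cut in the sense of Lerman \cite{Le}, and is related to the equivariant surgeries of \cite{BM}. For (ii), we assemble attractors by means of polyhedral products \cite{BBCG}, and identify the resulting manifold by the theory of thickenings of Mazur \cite{Ma} and Wall \cite{Wa}.

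Section~\ref{sec:flows} contains the general lemmas. The flows needed for (i) and (ii) are constructed in Sections~\ref{sec:inoue} and~\ref{sec:seed}. The main theorem is proved in Section~\ref{sec:proof}, and the corollaries in Section~\ref{sec:apps}.

\section{Holomorphic flows and cuts}\label{sec:flows}

We regard a holomorphic vector field as a real vector field $\xi$ whose flow $\psi_t$ preserves the complex structure $J$. Then $J\xi$ is holomorphic and commutes with $\xi$. A product of manifolds carries the sum of their vector fields.

\subsection{Attracting domains}

A \emph{domain} is a compact submanifold of codimension zero with smooth boundary. It is \emph{attracting} if $\xi$ points strictly inward along the boundary. The unit ball of $\C^j$ is attracting for the field $x\mapsto-x$.

We round the corners of a product by replacing the maximum of the defining functions with a regularized maximum. Its differential is a convex combination of the differentials of those functions that are nearly maximal. Hence a product of attracting domains is attracting.

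\begin{lemma}\label{lem:slice}
Let $H$ be a closed real hypersurface in a complex manifold $X$, transverse to a holomorphic vector field $\xi$. Then $H\times S^{2j-1}$ admits a complex structure for every $j\ge1$.
\end{lemma}

\begin{proof}
On $X\times\C^j$ consider the holomorphic field $\xi'=(\xi,ix)$, so that $J\xi'=(J\xi,-x)$. The first field is transverse to $H\times\C^j$ and tangent to $X\times S^{2j-1}$. The second is transverse to $X\times S^{2j-1}$. Thus $H\times S^{2j-1}$ is a transversal of complementary dimension to the holomorphic foliation defined by $\xi'$. The local leaf spaces give it a holomorphic atlas.
\end{proof}

A compact set $T$ is \emph{trapping} if the forward flow is defined on $T$ and $\psi_t(T)\subset\operatorname{int}T$ for all $t>0$. Attracting domains are trapping, and so are finite unions and products of trapping sets. The next lemma is a standard Lyapunov argument (compare \cite{Co}) and holds for any smooth flow.

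\begin{lemma}\label{lem:smooth}
A trapping set $T$ contains an attracting domain $N\supset\psi_1(T)$. The inclusion $N\subset T$ is a homotopy equivalence with inverse $\psi_1$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi\le1$ with $\chi^{-1}(1)=\psi_1(T)$, and put $\phi=\int_0^1\chi\circ\psi_t\,dt$. On $T$ we have
\[
\xi\phi=\chi\circ\psi_1-\chi=1-\chi.
\]
So $\phi=1$ on $\psi_1(T)$, while $\phi<1$ and $\xi\phi>0$ on the rest of $T$. Take $\kappa<1$ greater than all values of $\phi$ on $\partial T$, and let $N=T\cap\{\phi\ge\kappa\}$. This is an attracting domain containing $\psi_1(T)$. The flow provides the required homotopies.
\end{proof}

\subsection{Cutting along a submanifold}

A \emph{circle} in a compact torus $\T$ means a homomorphism $S^1\to\T$. Circles are written additively.

\begin{lemma}\label{lem:cut}
Let $X$ be a connected complex manifold with a holomorphic vector field $\xi$, and let $Z\subset X$ be a compact connected complex submanifold of codimension at least two. Let a compact torus $\T$ act holomorphically near $Z$, preserving $Z$ and $\xi$. Suppose that a circle $t$ acts freely on $Z$, and that a circle $c$ fixes $Z$ and acts on its normal bundle by scalar multiplication.

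Put $\mu=t+Kc$ for a large integer $K$, and let $N$ be a small invariant closed tubular neighbourhood of $Z$. Then $\Theta=\partial N/\mu$ is a complex manifold, and replacing $N$ by the disc bundle associated with $\partial N\to\Theta$ gives a complex manifold $X'$. Both $\xi$ and the action of $\T$ extend holomorphically over this disc bundle. The group $\pi_1(X')$ is the quotient of $\pi_1(X)$ by the normal closure of an orbit of $t$.
\end{lemma}

\begin{proof}
Let $\rho$ be the squared distance to $Z$ in an invariant metric, and let $\partial_t,\partial_c,\partial_\mu$ generate the three circles. Since $J\partial_t$ is tangent to $Z$, and the linear part of $J\partial_c$ in the normal direction is minus the identity,
\[
(J\partial_t)\rho=O(\rho),\qquad (J\partial_c)\rho=-2\rho+O(\rho^{3/2}).
\]
For large $K$ and small $\delta$, the field $J\partial_\mu$ therefore points strictly into $N=\{\rho\le\delta\}$. The circle $\mu$ acts freely on $\partial N$, because the projection $\partial N\to Z$ is equivariant and $\mu$ acts on $Z$ as $t$ does.

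The flow of $-J\partial_\mu$ identifies a neighbourhood of $\partial N$ with $\partial N\times(-\epsilon,\epsilon)$. The complex structure there is invariant under $\mu$ and under translation. It extends to $\partial N\times\R$, on which $\C^*$ acts holomorphically, freely and properly. Hence $\Theta$ is a complex manifold, and $\partial N\times\R$ is the complement of the zero section in a holomorphic line bundle over $\Theta$. The hypersurface $\partial N$ is a unit circle bundle, and the side facing $Z$ is the side facing the zero section. We glue in the unit disc bundle.

The field $\xi$ and the torus commute with $\partial_\mu$ and $J\partial_\mu$. They extend $\C^*$-equivariantly to $\partial N\times\R$, and hence to the line bundle. Finally, removing $N$ does not change $\pi_1(X)$, and the disc bundle kills exactly the normal closure of an orbit of $\mu$. That orbit is homotopic in $X$ to an orbit of $t$ in $Z$.
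\end{proof}

We call $X'$ the \emph{cut} of $X$ along $Z$. The complex structure and the vector field are unchanged outside $N$.

\section{Inoue surfaces and a two-sided attractor}\label{sec:inoue}

In this section we construct an attracting domain of the form $P'\times[0,1]$, with $P'$ closed and simply connected. We begin with a flow on $S^2\times S$ that moves away from both poles.

\subsection{Even spheres times an Inoue surface}

Let $\vartheta>1$ be the real root of $x^3-x-1$, and let $\beta$ be a nonreal root. These roots embed $\Lambda=\Z[\vartheta]$ as a lattice in $\R\times\C\subset\C^2$. Put $G=\C^2/\Lambda$, and let $y$ be the imaginary part of the first coordinate. Then $G=\T^3\times\R_y$, where $\T^3=(\R\times\C)/\Lambda$. The unit $\vartheta$ acts on $G$ by $\operatorname{diag}(\vartheta,\beta)$, and
\[
S=\{y>0\}/\langle\vartheta\rangle
\]
is an Inoue surface \cite{In}, with $\pi_1(S)=\Lambda\rtimes\Z$. Since $(\vartheta-1)(\vartheta^2+\vartheta)=1$, we have $(\vartheta-1)\Lambda=\Lambda$. Thus the generator of $\Z$ normally generates $\pi_1(S)$.

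\begin{proof}[Proof of Proposition~\ref{prop:inoue}]
Let
\[
X_n=\{(g,z)\in G\times\C^n:(y,z)\ne0\}\big/\,(g,z)\sim(\vartheta g,\vartheta z).
\]
Write $g=(x,y)$ with $x\in\T^3$, and put $\varrho=|(y,z)|$. The map
\[
(x,y,z)\longmapsto\bigl((y,z)/\varrho,\ (x,\varrho)\bigr)\in S^{2n}\times\{y>0\}
\]
is an equivariant diffeomorphism. Hence $X_n$ is a compact complex manifold diffeomorphic to $S^{2n}\times S$. Since $H_1(S;\Z)=\Z$ and $\chi(S)=0$, Poincar\'e duality gives the cohomology ring of $S$.
\end{proof}

\subsection{Removing the fundamental group}

\begin{proposition}\label{prop:collar}
There is a compact complex manifold of complex dimension $12$, with a holomorphic vector field, containing an attracting domain $W\cong_{\diff}P'\times[0,1]$, where $P'$ is closed and simply connected.
\end{proposition}

\begin{proof}
Give $X_1\cong S^2\times S$ the flow $z\mapsto e^tz$. Let $\alpha$ be the polar angle on $S^2$, measured from the pole with $y>0$. Then $\sigma=\tan^2(\alpha/2)\in[0,\infty]$ is the squared norm of a stereographic coordinate. From $\dot\alpha=\sin\alpha\cos\alpha$ we get
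\[
\dot\sigma=2\sigma\,\frac{1-\sigma}{1+\sigma}.
\]
On $X_1\times X_1$ put $F=\sigma_1+\sigma_2$. Then $\dot F>0$ where $F=\frac12$. Where $F=10$, one summand of $\dot F$ is at most $-20/3$ and the other is less than $2$, so $\dot F<0$. The function $F$ has no critical points between these levels. Moreover,
\[
\{F\ge10\}\cong\bigl(S^2\times S^2\setminus\operatorname{int}D^4\bigr)\times S\times S.
\]
This domain has connected boundary and fundamental group $\pi_1(S)\times\pi_1(S)$.

The threefold $X_1$ contains the elliptic curve $E=\{g=0\}\cong\C^*/\vartheta^{\Z}$, on which $\sigma=1$. Choose $p\in X_1$ with $\sigma(p)=\infty$. The curves $E\times\{p\}$ and $\{p\}\times E$ are disjoint and lie in the interior of $\{F\ge10\}$. A neighbourhood of either curve is biholomorphic to a neighbourhood of the zero section in
\[
\bigl((\C^2\times\C^*)/\Z\bigr)\times\C^3.
\]
Here $\Z$ acts by $\operatorname{diag}(\vartheta,\beta,\vartheta)$, and $\C^3$ carries the linear coordinates centred at $p$. The vector field is linear and diagonal in these coordinates. Let $t$ be the circle $s\mapsto\operatorname{diag}(\vartheta^s,\beta^s,\vartheta^s)$, $s\in\R/\Z$, and let $c$ rotate $\C^2\times\C^3$ by scalars. Lemma~\ref{lem:cut} applies, and an orbit of $t$ normally generates the corresponding copy of $\pi_1(S)$.

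Cut along both curves, and call the resulting sixfold $C_1$. The domain $\{F\ge10\}$ becomes a simply connected domain $U\subset C_1$. Replacing $F$ by a suitable nonincreasing function of $F$, constant near the cuts, we obtain a smooth function $h$ on $C_1$ such that $U=\{h\le0\}$ and
\[
dh\ne0\ \text{ on }h^{-1}[0,1],\qquad
\xi h>0\ \text{ on }h^{-1}(0),\qquad
\xi h<0\ \text{ on }h^{-1}(1).
\]

On $C_1\times C_1$, let $H$ be a regularized maximum of $h(p_1)$ and $h(p_2)$, sufficiently close to their maximum. It has the same three properties. Thus $W=H^{-1}[0,1]$ is attracting and is diffeomorphic to $P'\times[0,1]$, where $P'=H^{-1}(0)$. Up to rounding,
\[
P'=\partial(U\times U)=(\partial U\times U)\cup(U\times\partial U).
\]
Put $\pi=\pi_1(\partial U)$. By van Kampen's theorem, $\pi_1(P')$ is the pushout of the two projections $\pi\leftarrow\pi\times\pi\to\pi$, which is trivial.
\end{proof}

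\section{A highly connected manifold with two attractors}\label{sec:seed}

Fix $k\ge1$. For the second part of the main theorem we need a flow with two disjoint attractors inside a third, all $k$-connected and of the same homotopy type. We first replace the cubic field by one whose units also kill the higher homology of the torus.

\subsection{Units}

\begin{lemma}\label{lem:units}
There are a real algebraic integer $\omega$ with no other real conjugate, and units $\varepsilon_1,\dots,\varepsilon_s>1$ of $\Lambda=\Z[\omega]$, with the following property. For $1\le a\le k$, there are endomorphisms $b_j$ of $\bigwedge^a\Lambda$, commuting with every $\bigwedge^a\varepsilon_i$, such that
\[
\sum_j b_j\Bigl(\textstyle\bigwedge^a\varepsilon_j-1\Bigr)=1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of polynomials $x^{2n}+c$ with integers $n,c\ge1$. Let $R_a\subset\Z[x_1,\dots,x_a]$ be the ring of symmetric polynomials. We claim that the elements
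\[
f(x_1)\cdots f(x_a)-1,\qquad f\in\mathcal F,
\]
generate the unit ideal of $R_a$. Otherwise they lie in a maximal ideal, which lifts to the integral extension $\Z[x_1,\dots,x_a]$. We then find elements $r_1,\dots,r_a$ of a finite field $\mathbb F$ with $\prod_i f(r_i)=1$ for all $f\in\mathcal F$. If $p$ is the characteristic, one of $x^2+p$ and $x^{2(|\mathbb F|-1)}+p-1$ vanishes at $r_1$. This is a contradiction.

Choose $f_1,\dots,f_s\in\mathcal F$ that suffice for all $a\le k$. The monic polynomial $xf_1(x)\cdots f_s(x)$ is strictly increasing on $\R$, so it takes the value $1$ at a unique real number $\omega>0$. The numbers $\varepsilon_j=f_j(\omega)>1$ are units of $\Z[\omega]$.

Let $x_i$ act on $\Lambda^{\otimes a}$ as $\omega$ on the $i$th factor. The ring $R_a$ preserves the alternating tensors, which we identify with $\bigwedge^a\Lambda$. The element $f_j(x_1)\cdots f_j(x_a)$ acts on them as $\bigwedge^a\varepsilon_j$. The claim now gives the $b_j$.
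\end{proof}

\subsection{Iterated cuts}

The units introduce a torus of loops, which we remove one circle at a time. Below, $X/Z$ denotes $X$ with $Z$ collapsed to a point.

\begin{lemma}\label{lem:iterate}
Let $X$ be a connected complex manifold with a holomorphic vector field $\xi$. Let $Z$ be a compact connected complex submanifold such that $X/Z$ is $k$-connected. Let a torus $\T$ act holomorphically near $Z$, preserving $Z$ and $\xi$. Suppose that, for some $r\ge0$:
\begin{enumerate}
\item[(a)] a subtorus $\T^r\subset\T$ acts freely on $Z$, with $k$-connected quotient;
\item[(b)] the normal bundle of $Z$ is $\nu_0\oplus\dots\oplus\nu_r$, with $\operatorname{rank}\nu_i\ge k+2$ for $i\ge1$, and there are circles $c_0,\dots,c_r$ fixing $Z$ such that $c_i$ acts by scalar multiplication on $\nu_i$ and trivially on the other summands.
\end{enumerate}
Then $r$ cuts in an arbitrarily small neighbourhood of $Z$ turn $X$ into a $k$-connected manifold.
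\end{lemma}

\begin{proof}
If a subcomplex and the quotient by it are $k$-connected, then so is the whole complex, by the theorems of van Kampen and Hurewicz. This settles the case $r=0$.

Let $r\ge1$, and write $\T^r=t\times\T^{r-1}$. Apply Lemma~\ref{lem:cut} with $t$ and $c=c_0+\dots+c_r$, obtaining $X'\supset\Theta=\partial N/\mu$. Let $F$ be the component through $Z$ of the fixed set of $c_2,\dots,c_r$. It is an invariant complex submanifold, so $Z'=(F\cap\partial N)/\mu$ is a compact complex submanifold of $\Theta$.

The exponential map identifies $F\cap\partial N$ with the sphere bundle of $\nu_0\oplus\nu_1$. Hence $Z'\subset\Theta$ are $\T^{r-1}$-equivariant sphere bundles over the orbit space of $t$ on $Z$, with fibres of dimension at least $2k+3$. It follows that $Z'$ satisfies (a) for $r-1$, and that $\Theta/Z'$ is $k$-connected. Since $X'/\Theta\simeq X/Z$, the space $X'/Z'$ is $k$-connected too.

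The normal bundle of $Z'$ in $X'$ is the sum of the normal line of $\Theta$ and the bundles induced by $\nu_2,\dots,\nu_r$. The circle $\mu$ fixes $\Theta$ and rotates its normal line. The circles $c_2,\dots,c_r$ fix $F\cap\partial N$, so they act trivially on that line over $Z'$. Thus (b) holds with the circles $\mu,c_2,\dots,c_r$, and we conclude by induction.
\end{proof}

\subsection{The flow}

\begin{proposition}\label{prop:seed}
There is a $k$-connected compact complex manifold $C$, with a holomorphic vector field, containing connected attracting domains $A_0,A_1\subset\operatorname{int}A$ such that $A_0\cap A_1=\varnothing$ and both inclusions $A_i\subset A$ are homotopy equivalences. The domain $A$ is also attracting.
\end{proposition}

\begin{proof}
\emph{Step 1. The manifold before cutting.}
Take $\Lambda$ and $\varepsilon_j$ from Lemma~\ref{lem:units}. The conjugates of $\omega$ embed $\Lambda$ as a lattice in $\R\times\C^d\subset\C^{d+1}$. As before, $G=\C^{d+1}/\Lambda=\T^{2d+1}\times\R_y$, and $\varepsilon_j$ acts on $G$ by a diagonal matrix that multiplies $y$ by $\varepsilon_j$.

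Put $q=k+2$, $r=2s+1$, and $V=V_0\oplus\dots\oplus V_r$ with $V_i=\C^q$. Let $\widetilde C$ be the set of points
\[
(g,g',z,w,w')\in G\times G\times V\times(\C^q\setminus0)^s\times(\C^q\setminus0)^s,
\qquad (y,y',z)\ne0.
\]
Define commuting automorphisms of $\widetilde C$ as follows:
\begin{itemize}
\item $\gamma_j$ multiplies $g$ and $w_j$ by $\varepsilon_j$, for $1\le j\le s$;
\item $\gamma_j'$ multiplies $g'$ and $w_j'$ by $\varepsilon_j$, for $1\le j\le s$;
\item $\gamma_0$ multiplies $z$ by $2$, and $w_1,w_1'$ by $\frac12$.
\end{itemize}
Set
\[
\tau=\frac{y}{|w_1|\cdots|w_s|},\qquad
\tau'=\frac{y'}{|w'_1|\cdots|w'_s|},\qquad
\mathbf v=(\tau,\tau',z).
\]
The vector $\mathbf v$ is fixed by $\gamma_j,\gamma'_j$ and doubled by $\gamma_0$. The map
\begin{equation}\label{eq:log}
\bigl(\log|\mathbf v|,\ \log|w_j|,\ \log|w_j'|\bigr):\widetilde C\longrightarrow\R^r
\end{equation}
is proper, and the $r$ generators act on its target as a basis of translations. Hence $C_0=\widetilde C/\Z^r$ is a compact complex manifold. The map $\mathbf v/|\mathbf v|$ makes it a smooth bundle with connected fibres over the unit sphere $\Sigma\subset\R^2\times V$.

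\smallskip
\emph{Step 2. The attracting domains.}
Let the flow multiply $w_1'$ by $e^t$ and $z$ by $e^{-2t}$. It covers the flow on $\Sigma$ induced by
\[
(\tau,\tau',z)\longmapsto(\tau,e^{-t}\tau',e^{-2t}z).
\]
With $\tau'_\pm=\max(\pm\tau',0)$, consider the subset of $\Sigma$ given by
\[
(\tau'_-)^2+|z|^2\le\tfrac14\bigl(\tau^2+(\tau'_+)^2\bigr).
\]
The right side is positive on this set, and the flow multiplies the ratio of the two sides by at most $e^{-2t}$. So the set is trapping. It deformation retracts onto the arc $\{z=0,\ \tau'\ge0\}$, and it misses $\{\tau=\tau'=0\}$. By Lemma~\ref{lem:smooth}, it contains a contractible attracting domain $\Delta$ with the sinks $(\pm1,0,0)$ in its interior. Choose disjoint small attracting discs $\Delta_0,\Delta_1\subset\operatorname{int}\Delta$ about these sinks. The preimages $A,A_0,A_1\subset C_0$ of $\Delta,\Delta_0,\Delta_1$ have the required properties.

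\smallskip
\emph{Step 3. The centre of the cuts.}
Let $\widetilde Z=\{g=g'=0,\ z\in V_0\}$ and $Z=\widetilde Z/\Z^r$. Then $Z$ is disjoint from $A$. A neighbourhood of $Z$ is biholomorphic to a neighbourhood of the zero section in
\[
\bigl(\C^{2d+2}\times V_1\times\dots\times V_r\times\widetilde Z\bigr)/\Z^r.
\]
Choose logarithms of the diagonal matrices by which the generators act, using real logarithms on $z,w,w'$. This extends the action of $\Z^r$ to $\R^r$, so $\T^r=\R^r/\Z^r$ acts holomorphically near $Z$. By \eqref{eq:log}, it acts freely on $Z$, with quotient $(S^{2q-1})^r$. Let $c_0$ rotate $\C^{2d+2}$ and let $c_i$ rotate $V_i$. All these actions commute with each other and with the flow. Thus conditions (a) and (b) of Lemma~\ref{lem:iterate} hold.

\smallskip
\emph{Step 4. The quotient $C_0/Z$ is $k$-connected.}
The projection $\widetilde C\to\T^{2d+1}\times\T^{2d+1}$ is equivariant and sends $\widetilde Z$ to the origin. Its fibres and $\widetilde Z$ are $(2q-2)$-connected. Hence $H_0(\widetilde C,\widetilde Z)=0$ and
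\[
H_i(\widetilde C,\widetilde Z)\cong\bigoplus_{a+b=i}\textstyle\bigwedge^a\Lambda\otimes\bigwedge^b\Lambda,
\qquad 1\le i\le k,
\]
as $\Z^r$-modules. Each $\gamma_j-1$ and $\gamma_j'-1$ acts as zero on the homology of $\Z^r$ with any coefficients. By Lemma~\ref{lem:units}, applied to a factor of positive degree, that homology vanishes for every summand above. The Cartan--Leray spectral sequence gives $H_i(C_0,Z)=0$ for $i\le k$.

Also $\pi_1(C_0)=(\Lambda\oplus\Lambda)\rtimes\Z^r$ and $\pi_1(Z)=\Z^r$. So $\pi_1(C_0/Z)$ is the group of coinvariants of $\Lambda\oplus\Lambda$, which is zero. By the Hurewicz theorem, $C_0/Z$ is $k$-connected. Lemma~\ref{lem:iterate} now produces $C$ by cuts away from $A$.
\end{proof}

\subsection{Fat wedges}

The domains just constructed are not simply connected. We correct this in a power of $C$. We use the gluing lemma: a map between finite unions of subcomplexes is a homotopy equivalence if it restricts to one on each piece and on each intersection of pieces.

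\begin{proposition}\label{prop:triple}
There is a compact complex manifold $C_*$, with a holomorphic vector field, containing trapping sets $Y_0,Y_1\subset Y$ with the following properties. They are subcomplexes of a CW structure, $Y$ is $k$-connected, $Y_0\cap Y_1=\varnothing$, and both inclusions $Y_i\subset Y$ are homotopy equivalences.
\end{proposition}

\begin{proof}
Triangulate $C$ with $A,A_0,A_1$ as subcomplexes, and let $C_*=C^{2k+3}$. Let $Y$ be the set of points having at most $k+1$ coordinates outside $A$. Define $Y_i$ in the same way using $A_i$. Each of these sets is a finite union of products of trapping sets, so it is trapping.

A point of $Y_0\cap Y_1$ would have $k+2$ coordinates in $A_0$ and $k+2$ in $A_1$, which is impossible. The inclusions $Y_i\subset Y$ are homotopy equivalences by the gluing lemma.

Since $C$ and $A$ are connected, $C$ is obtained from $A$, up to homotopy, by attaching cells of positive dimension. Therefore $C_*$ is obtained from $Y$, up to homotopy, by attaching cells of dimension at least $k+2$. As $C_*$ is $k$-connected, so is $Y$.
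\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Doubles}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Take $W\cong P'\times[0,1]$ from Proposition~\ref{prop:collar}, and put $P=P'\times S^3$. This manifold is closed and simply connected, of dimension $23+3=26$. The domain $W\times\Omega$ is attracting, and
\[
\partial(W\times\Omega)\cong_{\diff}P'\times\partial([0,1]\times\Omega)=P'\times\cD\Omega.
\]
By Lemma~\ref{lem:slice}, its product with $S^3$ admits a complex structure.
\end{proof}

\subsection{Stably parallelizable manifolds}

We use the triple $(Y;Y_0,Y_1)$ as a substitute for the interval with its two endpoints. The first step is to write $M$ in terms of cubes.

\begin{lemma}\label{lem:grid}
A closed smooth $m$-manifold $M$ is homotopy equivalent to a finite subcomplex of the unit cubical grid in $\R^{2m+2}$.
\end{lemma}

\begin{proof}
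Take the barycentric subdivision of a triangulation. Its vertices are coloured by $0,\dots,m$, with distinct colours on each simplex. Let $v_{i,1},\dots,v_{i,e_i}$ be the vertices of colour $i$, and consider the comb
\[
\Gamma_i=\bigl([1,e_i]\times\{0\}\bigr)\cup\bigl(\{1,\dots,e_i\}\times[0,1]\bigr)\subset\R^2.
\]
Let $K\subset\Gamma_0\times\dots\times\Gamma_m$ consist of the points $(a_i,b_i)_i$ such that $\max_i b_i=1$ and the vertices $v_{i,a_i}$ with $b_i>0$ span a simplex. This is a subcomplex of the grid. Map $K$ to $M$ by taking barycentric coordinates proportional to the $b_i$. Sliding along the bases of the combs retracts the preimage of a closed simplex onto a copy of that simplex. The gluing lemma shows that $K\to M$ is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:attractor}
Put $n=4m+4$. There is a $k$-connected attracting domain $N_0\subset C_*^n$ with the following property. For every closed smooth $m$-manifold $M$, there are an attracting domain $N$ in a complex manifold, with $\dim N=\dim N_0$, and a homotopy equivalence
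\[
\Psi:N\longrightarrow M\times N_0
\]
such that $TN\cong\Psi^*\operatorname{pr}_2^*TN_0$.
\end{proposition}

\begin{proof}
Let $N_0$ be the domain given by Lemma~\ref{lem:smooth} for the trapping set $Y^n$. Write $Y_{\{0\}}=Y_0$, $Y_{\{1\}}=Y_1$ and $Y_{[0,1]}=Y$. To a face $F=F_1\times\dots\times F_n$ of $[0,1]^n$ assign the trapping set
\[
T_F=Y_{F_1}\times\dots\times Y_{F_n}\subset Y^n.
\]
Since $Y_0\cap Y_1=\varnothing$, we have $T_F\cap T_{F'}=T_{F\cap F'}$, where $T_\varnothing=\varnothing$. Choose a continuous function $Y\to[0,1]$ equal to $i$ on $Y_i$. Its $n$th power $h:Y^n\to[0,1]^n$ sends $T_F$ into $F$.

Consider the torus $Q=(\partial[0,1]^2)^{2m+2}\subset[0,1]^n$. Its universal cover is $\R^{2m+2}$ with the unit grid; denote the covering map by $x\mapsto\bar x$. The map $h:\bigcup_{F\subset Q}T_F\to Q$ extends to an open neighbourhood $O\subset C_*^n$. Form the covering space
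\[
\widetilde O=\{(p,x)\in O\times\R^{2m+2}:h(p)=\bar x\},
\]
with the lifted complex structure and vector field. Each cube $F$ of the grid maps homeomorphically onto a face $\bar F$ of $Q$. Hence
\[
\widetilde T_F=\widetilde O\cap(T_{\bar F}\times F)
\]
is the image of a section over $T_{\bar F}$. By uniqueness of path lifting, it is trapping. Two cells of $\R$ that meet have a union that embeds in the four-cycle $\partial[0,1]^2$. It follows that $\widetilde T_F\cap\widetilde T_{F'}=\widetilde T_{F\cap F'}$.

Choose $K\simeq M$ as in Lemma~\ref{lem:grid}, and let $T=\bigcup_{F\subset K}\widetilde T_F$. The map
\[
T\longrightarrow K\times Y^n,\qquad (p,x)\longmapsto(x,p),
\]
restricts to a homotopy equivalence $\widetilde T_F\to F\times Y^n$ for every $F$. By the gluing lemma it is a homotopy equivalence.

Let $N\subset T$ be given by Lemma~\ref{lem:smooth}. Composing with $K\to M$ and $\psi_1:Y^n\to N_0$ gives $\Psi$. As a map to $C_*^n$, the second component of $\Psi$ is homotopic to the covering projection, which is a local diffeomorphism. This proves the assertion about tangent bundles.
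\end{proof}

We need two facts from differential topology. The first is the product formula for Whitehead torsion \cite{KS}: the product of a homotopy equivalence of finite complexes with the identity of an odd sphere is a simple homotopy equivalence. The second is the classification of stable thickenings \cite{Ma,Wa}, in the following form. Let $W_1,W_2$ be compact connected smooth manifolds of dimension $w\ge3$. Suppose that their stable tangent bundles correspond under a simple homotopy equivalence. Then $W_1\times D^a\cong_{\diff}W_2\times D^a$ for every $a\ge w+3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We may assume that $M$ is connected. With $N$ and $N_0$ as in Proposition~\ref{prop:attractor}, put
\[
W_1=N\times D^m\times S^{2k+1},\qquad W_2=M\times N_0\times S^{2k+1}.
\]
Their common dimension $w$ depends only on $m$ and $k$. The map $\Psi$ induces a simple homotopy equivalence $W_1\to W_2$. Since $TM$ is stably trivial, the stable tangent bundles correspond. Fix $a\ge w+3$ with $a+m$ even. Taking boundaries in $W_1\times D^a\cong_{\diff}W_2\times D^a$ gives
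\begin{equation}\label{eq:final}
\partial(N\times D^{m+a})\times S^{2k+1}\cong_{\diff}M\times P_{m,k},
\end{equation}
where
\[
P_{m,k}=\partial(N_0\times D^a)\times S^{2k+1}.
\]
This manifold does not depend on $M$. It is $k$-connected, because $N_0$ is $k$-connected and $\partial(N_0\times D^a)$ is obtained from $N_0\times S^{a-1}$ by attaching cells of dimension at least $a$.

Regard $D^{m+a}$ as the unit ball in $\C^{(m+a)/2}$. Then $N\times D^{m+a}$ is an attracting domain. By Lemma~\ref{lem:slice}, the left side of \eqref{eq:final} admits a complex structure.
\end{proof}

\section{Spheres, connected sums and hypersurfaces}\label{sec:apps}

For the first two corollaries it remains to choose the domain $\Omega$. The third follows from stable parallelizability.

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
Let $\Omega$ be the unit disc bundle of $\mathcal E$ for a Hermitian metric. The negative of the fibrewise Euler field is holomorphic and points strictly inward along $\partial\Omega$. The double of $\Omega$ is $S(\mathcal E\oplus\R)$, so Theorem~\ref{thm:main}(i) applies. The bundle $\C^n$ over a point gives $S^{2n}$.
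\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
A generic one-parameter subgroup of the maximal torus acts on $Y$ with an isolated fixed point at which all weights are positive. Let $\Omega$ be the complement of a small open ball about that point, in linearizing coordinates. The real flow leaves the ball, so $\Omega$ is attracting. Its double is $Y\#\overline Y$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
A closed embedded hypersurface of a sphere has trivial normal bundle, so it is stably parallelizable. Homotopy spheres are stably parallelizable by \cite[Theorem~3.1]{KM}. In both cases Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\end{document}
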